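# Sharp Lifshitz tails and Brownian survival for Gaussian zeros, the Ginibre ensemble and perturbed lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Donsker–Varadhan asymptotics, with exact constants, for three basic rigid point processes. For traps at the zeros of the Gaussian entire function, the annealed survival probability is $\exp\{-(\frac32+o(1))(j_1t)^{2/3}\}$, where $j_1$ is the first positive zero of the Bessel function $J_1$. The constant comes from the sharp Nash inequality. Lifshitz's picture of a large empty ball fails here: conditioned on a low eigenvalue, the zero set has no macroscopic hole, and the ground state converges to the Nash optimizer. For the Ginibre ensemble an empty disc does give the right constant, by the Kohler-Jobin inequality. For Fukushima's perturbed lattices we find the exact constant in every dimension $d\ge2$.

## 1. Introduction

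### 1.1 Setting

Let $Z$ be one of the following point processes.

* **Gaussian zeros:** the zeros of $F(z)=\sum_{k\ge0}a_kz^k/\sqrt{k!}$, where the $a_k$ are independent standard complex Gaussians.
* **Ginibre:** the determinantal process on $\mathbb C$ with kernel $\pi^{-1}e^{z\bar\zeta-|z|^2/2-|\zeta|^2/2}$.
* **Perturbed lattice:** $\{k+\xi_k:k\in\mathbb Z^d\}$, where $d\ge2$ and the $\xi_k$ are independent with density proportional to $e^{-|x|^\theta}$, $\theta>0$.

Let $W:\mathbb R^d\to[0,\infty]$ be measurable, vanish outside a ball $B(0,R_0)$, and not vanish almost everywhere. For $d\ge3$ we also assume that $W=0$ outside $K$ and $W>0$ a.e. on $K$, where $K$ is the closure of a bounded Lipschitz open set. Hard and soft traps are both allowed. Put
$$V=\sum_{z\in Z}W(\cdot-z),\qquad H=-\tfrac12\Delta+V,\qquad u(t,x)=E_x\Big[e^{-\int_0^tV(B_s)\,ds}\Big],\qquad S_t=\mathbb E\,u(t,0).$$
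For hard discs, $S_t$ is the probability that the Wiener sausage contains no point of $Z$.

Write $\Lambda_L=(-L,L)^d$, and $D_R$ for the disc of radius $R$ about $0$. For a bounded open set $U$, let $e(U)$ and $\lambda(U)$ be the lowest Dirichlet eigenvalues in $U$ of $H$ and of $-\Delta$, respectively. Operators are defined by their quadratic forms. The integrated density of states is
$$\mathcal N(E)=\lim_{L\to\infty}|\Lambda_L|^{-1}\,\mathbb E\,\#\{\text{Dirichlet eigenvalues of $H$ in $\Lambda_L$ that are}\le E\}.$$
By Dirichlet bracketing, this limit is also the supremum over $L\in\mathbb N$.

### 1.2 Previous results

For Poisson traps, the exact asymptotics of $\log S_t$ and $\log\mathcal N(E)$ are due to Donsker–Varadhan [DV] and Nakao [Na]; see also [Sz]. The optimal environment is an empty ball, and the constant comes from the Faber–Krahn inequality.

For perturbed lattices, Fukushima [F] determined both quantities up to multiplicative constants. He discovered that a finely perforated domain is cheaper than an empty ball. He left open whether the normalized logarithm converges, even for a discretized model. Fukushima and Ueki [FU] found the constant for $d=1$ and for slowly decaying potentials. For short-range potentials in $d\ge2$ they obtained only the order.

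Fukushima pointed out that his model with $d=\theta=2$ is Sodin and Tsirelson's toy model for the Gaussian zeros. For the zeros themselves, the probability that $D_R$ is empty is $\exp\{-(e^2/4+o(1))R^4\}$ [ST, Ni, GN]. For Ginibre it is $\exp\{-(1/4+o(1))R^4\}$ [HKPV, §7.2], and other shapes are treated in [AR]. Ueki [U] used hole probabilities to estimate $\mathcal N(E)$ for these two processes.

To my knowledge, the leading constant was not known for any of the three models.

### 1.3 Results

Let $j_0=2.4048\ldots$ and $j_1=3.8317\ldots$ be the first positive zeros of the Bessel functions $J_0$ and $J_1$. Limits are taken as $E\downarrow0$ and $t\to\infty$.

**Theorem 1 (Gaussian zeros).**
$$\log\mathcal N(E)\sim-\frac{j_1^2}{2E^2},\qquad \log S_t\sim-\frac32\,(j_1t)^{2/3}.$$

An empty disc would give the constant $e^2j_0^4/16\approx15.45$ in place of $j_1^2/2\approx7.34$. The next theorem describes what happens instead. Define
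$$\Phi(x)=\frac{J_0(|x|)-J_0(j_1)}{\sqrt{2\pi}\,j_1|J_0(j_1)|}\,\mathbf 1_{\{|x|\le j_1\}},$$
so that $\|\Phi\|_2=1$ and $\|\nabla\Phi\|_2^2=\frac12$.

**Theorem 2 (the low-energy state).** For Gaussian zeros, fix $M>j_1$ and $\delta\in(0,1)$, and condition on $e(\Lambda_{Mr})\le 1/(2r^2)$. There is $c>0$ such that, for large $r$, the following hold with conditional probability at least $1-e^{-cr^4}$.

1. Every nonnegative normalized ground state $\phi$ of $H$ in $\Lambda_{Mr}$ satisfies $\inf_y\|r\phi(r\,\cdot)-\Phi(\cdot-y)\|_2<\delta$.
2. Every disc of radius $\delta r$ centred in $\Lambda_{Mr}$ contains a zero of $F$.

**Theorem 3 (Ginibre).**
$$\log\mathcal N(E)\sim-\frac{j_0^4}{16E^2},\qquad \log S_t\sim-\frac34\,j_0^{4/3}\,t^{2/3}.$$

For the lattice, put $\alpha=d/2$, $\beta=\theta/d$, $\gamma=\alpha+\beta$ and $p=2\beta/(1+\beta)$. We need three positive constants.

* The Gagliardo–Nirenberg constant $G=\inf\|\nabla\phi\|_2^d\,(\int|\phi|^p)^{1+\beta}$, over compactly supported $\phi\in H^1(\mathbb R^d)$ with $\|\phi\|_2=1$.
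* The quantization constant $Q=\inf_Y(\#Y)^\beta\int_{[0,1]^d}\operatorname{dist}(x,Y)^\theta dx$, over finite nonempty $Y\subset\mathbb R^d$.
* The capacity $\kappa=\inf\{\int|\nabla f|^2:f\in C_c^\infty,\ f=1\text{ near }K\}$ if $d\ge3$. For $d=2$ put $\kappa=2\pi$.

Set
$$\mathcal C=\frac{\gamma^\gamma}{\alpha^\alpha\beta^\beta}\,G,\qquad a=Q\,\kappa^\beta\,\mathcal C .$$

**Theorem 4 (perturbed lattices).** Let $(c,b)=(2^{-\gamma}a,0)$ if $d\ge3$, and $(c,b)=(a/2,\beta)$ if $d=2$. Then $\log\mathcal N(E)\sim-g(E)$ and $\log S_t\sim-g^*(t)$, where
$$g(E)=\frac{c\,E^{-\gamma}}{(\log\frac1E)^{b}},\qquad g^*(t)=(1+\gamma)\Big[c\,\Big(\frac t\gamma\Big)^{\gamma}\Big(\frac{\log t}{1+\gamma}\Big)^{-b}\Big]^{\frac1{1+\gamma}}.\tag{1}$$

For $d=2$, Fejes Tóth's moment theorem [FT] identifies $Q$ as $\int|x|^\theta dx$ over the centred regular hexagon of unit area. For the toy model $d=\theta=2$ this gives
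$$\log\mathcal N(E)\sim-\frac{5\pi^2j_1^2}{18\sqrt3}\cdot\frac1{E^2\log(1/E)}.$$
Thus the toy model and the Gaussian zeros are governed by the same variational problem, although their rates differ by a logarithm.

In all three models the constants do not depend on the height of $W$. We also obtain all moments of the parabolic Anderson problem: $\log\mathbb E\,u(t,x)^m\sim\log S_{mt}$ for every $m>0$.

### 1.4 Tools and credits

We use two sharp inequalities.

**Nash's inequality** (Carlen–Loss [CL]; see also [BDS, Theorem 1.1]). For $v\in H^1\cap L^1(\mathbb R^2)$,
$$\|\nabla v\|_2^2\,\|v\|_1^2\ge\frac{\pi j_1^2}4\,\|v\|_2^4.\tag{2}$$
Equality holds exactly for multiples of translates of dilates of $\Phi$. In particular, $\mathcal C=\pi j_1^2$ when $d=\theta=2$.

**The Kohler-Jobin inequality** ([KJ]; see [Br] for arbitrary open sets of finite measure). Let $\Omega\subset\mathbb R^2$ be bounded and open. Let $\tau\in H_0^1(\Omega)$ solve $-\Delta\tau=1$, and put $T(\Omega)=\int\tau=\int|\nabla\tau|^2$. Then
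$$T(\Omega)\,\lambda(\Omega)^2\ge\pi j_0^4/8.\tag{3}$$

The use of perforated domains follows [F] and goes back to [RT, CM]. Estimating the joint density of the zeros of a truncated series by a logarithmic energy follows [ZZ, GN]. The Hölder optimization in Lemma 6 appears in [BGRV]. The averaging over traps and the reduction to $\sum|\xi_k|^\theta$ in Section 7 appear in [FU].

The key new step is identity (11), which turns the energy of the Gaussian zeros into Nash's functional. No enlargement of obstacles is needed.

## 2. General lemmas

Let $A_r(M)=\{e(\Lambda_{Mr})\le1/(2r^2)\}$. For each model we will find a rate $\mathcal R(r)$ with the following two properties.

**(U)** For every $M$, $\ \log\mathbb P(A_r(M))\le-(1-o(1))\mathcal R(r)$ as $r\to\infty$.

**(L)** For every $\varepsilon>0$ there is $M$ such that, for all large $r$, some open $\Omega_r\subset\Lambda_{Mr}$ satisfies $\lambda(\Omega_r)\le r^{-2}$ and
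$$\inf_y\mathbb P(V=0\text{ on }y+\Omega_r)\ge e^{-(1+\varepsilon)\mathcal R(r)}.$$

**Proposition 5.** Assume (U) and (L), and that $\mathcal R((2E)^{-1/2})\sim g(E)$ with $g$ of the form (1). Then $\log\mathcal N(E)\sim-g(E)$. Moreover, for each $m>0$, $\log\mathbb E\,u(t,x)^m\sim-g^*(mt)$ uniformly in $x$.

*Proof.* Calculus shows that $\inf_{0<E<E_0}(tE+g(E))\sim g^*(t)$ for any fixed small $E_0$. It also shows that $g^*(t)\sim tE+g(E)$ when $t=\gamma g(E)/E$.

*Lower bounds.* Let $E=1/(2r^2)$. Dirichlet bracketing and (L) give $\mathcal N(E)\ge(2\lceil Mr\rceil)^{-d}e^{-(1+\varepsilon)\mathcal R(r)}$.

Next, let $\phi\ge0$ be a principal Dirichlet eigenfunction of $-\Delta$ in $\Omega_r$. Translate $\Omega_r$ so that $\phi(x)\ge\frac12\|\phi\|_\infty$. Brownian motion from $x$ then stays in this translate up to time $t$ with probability at least $\frac12e^{-tE}$. Hence $\mathbb E\,u(t,x)^m\ge2^{-m}e^{-mtE-(1+\varepsilon)\mathcal R(r)}$, and we optimize over $E$.

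*Upper bounds.* Choose $\chi\in C_c^\infty(\Lambda_1)$ with $\sum_k\chi(\cdot-k)^2=1$. For $R\in\mathbb N$ put $\chi_k=\chi(\cdot/R-k)$. The identity $\sum_k|\nabla(\chi_k\phi)|^2=|\nabla\phi|^2+\phi^2\sum_k|\nabla\chi_k|^2$ gives
$$e(\Lambda_L)\ge\min_k e(Rk+\Lambda_R)-CR^{-2},$$
where the minimum is over at most $CL^d$ indices. Take $R=\lfloor ME^{-1/2}\rfloor$ with $M$ large. By (U) and $\mathbb Z^d$-stationarity,
$$\mathbb P(e(\Lambda_L)\le E)\le CL^de^{-(1-\varepsilon)g(E)}\qquad(L\ge1,\ E<E_\varepsilon).$$

For $x\in[0,1]^d$, split according to whether the path leaves $\Lambda_t$. Bounding the first unit of time by the free heat kernel gives
$$u(t,x)\le Ce^{-t/4}+(2t)^{d/2}e^{-(t-1)e(\Lambda_t)}.$$
Since $\mathbb E\,e^{-se(\Lambda_t)}=\int_0^\infty se^{-sE}\,\mathbb P(e(\Lambda_t)\le E)\,dE$, the moment upper bound follows.

Finally, the Dirichlet heat kernel of $H$ satisfies
$$k_t(x,x)=\int k_{t-1}(x,y)k_1(y,x)\,dy\le u(t-1,x).$$
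Hence $\mathcal N(E)\le e^{tE}\sup_x\mathbb E\,u(t-1,x)$. Take $t=\gamma g(E)/E$. ∎

Theorems 1, 3 and 4 therefore follow from (U) and (L) with, respectively,
$$\mathcal R(r)=2j_1^2r^4,\qquad \mathcal R(r)=\tfrac14j_0^4r^4,\qquad \mathcal R(r)=a\,r^d\ell^\theta .$$
Here $\ell=r^{2/d}$ if $d\ge3$, and $\ell=r/\sqrt{\log r}$ if $d=2$.

**Lemma 6 (the variational problem).**

(a) Let $\phi\in H^1_0(\Lambda_M)$ with $\|\phi\|_2=1$, put $A=\|\nabla\phi\|_2^2$, and let $v>0$ be bounded. Then
$$\int_{\Lambda_M}v^{-\beta}\ge\Big(\int|\phi|^p\Big)^{1+\beta}\Big(\int v\phi^2\Big)^{-\beta}.$$
If $A<1$, then also $(\int|\phi|^p)^{1+\beta}(1-A)^{-\beta}\ge\mathcal C$.

(b) For each $\varepsilon>0$ there are $M$, a normalized $\phi\in C_c^\infty(\Lambda_M)$, and a continuous $v>0$ on $\overline{\Lambda_M}$ such that
$$\int(|\nabla\phi|^2+v\phi^2)<1,\qquad\int_{\Lambda_M}v^{-\beta}<\mathcal C+\varepsilon.\tag{4}$$
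If $d=\theta=2$, any $M>j_1$ can be used.

*Proof.* (a) The first inequality is Hölder's. The second follows from the definition of $G$ and from $A^\alpha(1-A)^\beta\le\alpha^\alpha\beta^\beta/\gamma^\gamma$, which is an equality at $A=\alpha/\gamma$.

(b) Take a near-optimizer for $G$, dilate it so that $A=\alpha/\gamma$, then mollify and normalize it. When $d=\theta=2$, start from $\Phi$. Put
$$v=\frac{1-A-\eta}{\int|\phi|^p}\,(\phi^2+\eta)^{-1/(1+\beta)}.$$
Then $\int v\phi^2\le1-A-\eta$. As $\eta\downarrow0$, $\int_{\Lambda_M}v^{-\beta}\to(\int|\phi|^p)^{1+\beta}(1-A)^{-\beta}$. ∎

**Lemma 7 (perforation).** Let $\phi\in C_c^\infty(\Lambda_M)$ be normalized, and let $v\ge0$ satisfy the first inequality in (4). Let $f_n:\mathbb R^d\to[0,1]$ be Lipschitz and supported in a fixed ball. Suppose that $f_n\to0$ in $L^2$ and $|\nabla f_n|^2dx\to v\mathbf 1_{\Lambda_M}dx$ weakly. Then $\lambda(\{\phi\ne0,\ f_n<1\})<1$ for large $n$.

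*Proof.* Use the test function $\phi(1-f_n)$, which tends to $\phi$ in $L^2$. Its Dirichlet integral is
$$\int(1-f_n)^2|\nabla\phi|^2-2\int\phi\nabla\phi\cdot\nabla\big(f_n-\tfrac12f_n^2\big)+\int\phi^2|\nabla f_n|^2 .$$
The middle term tends to $0$, by integration by parts. The other two tend to $\int|\nabla\phi|^2$ and $\int v\phi^2$. ∎

**Lemma 8 (planar traps act as hard traps).** Let $d=2$. On $A_r(M)$, let $\phi\ge0$ be a normalized ground state in $\Lambda_{Mr}$. There is $0\le\psi\in H_0^1(\Lambda_{Mr})$ that vanishes a.e. within distance $3$ of $Z$ and satisfies
$$\|\nabla\psi\|_2^2\le r^{-2},\qquad\|\psi-\phi\|_2=o(1),$$
uniformly in the configuration.

*Proof.* Put $\epsilon(t)=\sup_{|x|\le3}E_x\exp(-\int_0^tW(B_s)ds)$. For $|x|\le3$, the density of $B_1$ started at $x$ is at most a constant times that of $B_2$ started at $0$. Hence $\epsilon(t)\le CE_0\exp(-\int_2^{t+1}W(B_s)ds)$. This tends to $0$ because planar Brownian motion is recurrent.

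The Feynman–Kac formula at time $r^2$ gives, for a.e. $x$,
$$\phi(x)\le e^{1/2}E_x\Big[e^{-\int_0^{r^2}V(B_s)ds}\phi(B_{r^2})\Big].$$
Cauchy–Schwarz yields $\|\phi\|_\infty\le1/r$. Inserting this bound in the same formula gives $\phi\le2\epsilon(r^2)/r$ within distance $3$ of $Z$. Take $\psi=(\phi-2\epsilon(r^2)/r)_+$. Then $\|\psi-\phi\|_2\le4M\epsilon(r^2)$. ∎

## 3. Logarithmic energy and truncation

In Sections 3–6, $d=2$. Put $N=\lceil r^{5/2}\rceil$ and $D=D_{\sqrt N}$. Note that $N^{3/2}\log^2N=o(r^4)$.

### 3.1 Energy identities

For a measure $\mu$, write $U^\mu(z)=\int\log|z-\zeta|\,d\mu(\zeta)$ and $\Sigma(\mu)=\int U^\mu d\mu$. Let $\sigma=\pi^{-1}\mathbf 1_D\,dx$ and $c_N=\frac12(N\log N-N)$. Then
$$U^\sigma(z)=\tfrac12|z|^2+c_N-\Theta(z),$$
where $\Theta\ge0$, $\Theta=0$ on $D$, and $\Theta(z)\ge|z|^2/4$ for $|z|\ge4\sqrt N$. Also $\Sigma(\sigma)=Nc_N+N^2/4$. With $\Pi_N=\prod_{k\le N}k!$, Stirling's formula gives
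$$\log\Pi_N+\Sigma(\sigma)-2Nc_N=O(N\log N).\tag{5}$$

Let $\mu$ be compactly supported, with mass $N$ and finite energy. Put $w_\mu=U^\sigma-U^\mu$ and
$$\mathcal E(\mu)=\frac1{2\pi}\int|\nabla w_\mu|^2=-\Sigma(\sigma-\mu).$$
Expanding the quadratic form $\Sigma$ gives
$$\Sigma(\mu)=\Sigma(\sigma)-2\int w_\mu\,d\sigma-\mathcal E(\mu)=2\int U^\sigma d\mu-\Sigma(\sigma)-\mathcal E(\mu).\tag{6}$$

For $\mathbf z\in\mathbb C^N$, let $\mathcal V(\mathbf z)=\prod_{i\ne j}|z_i-z_j|$. Let $\mu_{\mathbf z}$ be the sum of the uniform probability measures on the unit circles about the $z_j$. The $j$th circle has potential $\log^+|z-z_j|$ and self-energy $0$. Therefore
$$\log\mathcal V(\mathbf z)\le\Sigma(\mu_{\mathbf z}).\tag{7}$$

### 3.2 The truncated series

Let $P=\sum_{k\le N}a_kz^k/\sqrt{k!}$. For $\mathbf z\in\mathbb C^N$ put $q(z)=\prod_j(z-z_j)=\sum_kq_kz^k$ and
$$\|q\|^2=\sum_kk!\,|q_k|^2=\frac1\pi\int|q(z)|^2e^{-|z|^2}.$$
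The zeros of $P$, in random order, have the density
$$\mathfrak p(\mathbf z)=\pi^{-N}\,\Pi_N\,\mathcal V(\mathbf z)\,\|q\|^{-2(N+1)}.\tag{8}$$
To obtain this standard formula (see [GN]), write $P=bq$. This change of variables is $N!$-to-one and has Jacobian $|b|^{2N}\mathcal V(\mathbf z)$. Integrating out $b$ gives (8).

**Lemma 9.** Fix $M$. For large $r$ there is an event $\mathcal G_r$ with $\mathbb P(\mathcal G_r^c)\le\exp(-r^{9/2}/3)$ on which:

(i) every zero in $D_{2Mr}$ of either $F$ or $P$ is within distance $1$ of a zero of the other;

(ii) all zeros of $P$ have modulus at most $e^{2r^5}$.

*Proof.* Let $\mathcal G_r$ be the event that

* $|a_k|\le r^3+k$ for all $k$, and $|a_N|\ge e^{-r^5}$;
* $\sup_{B(y,1/4)}|F|>e^{-N/4}$ for every $y\in\frac14\mathbb Z^2\cap D_{3Mr}$.

The first condition fails with probability $O(e^{-2r^5})$.

Suppose the second fails at $y$. The function $F(y+z)e^{-\bar yz-|y|^2/2}$ has the same law as $F$, and it is bounded by $2e^{-N/4}$ on $D_{1/4}$. By Cauchy's estimate, its Gaussian coefficients of index $k\le r^2$ have modulus at most $2\cdot4^k\sqrt{k!}\,e^{-N/4}\le e^{-N/5}$. This has probability at most $e^{-2Nr^2/5}$. There are $O(r^2)$ values of $y$, so the probability bound follows.

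On $\mathcal G_r$, (ii) follows from the bound $|z_j|\le1+\max_k|q_k|$.

For (i), the coefficient bounds give $|F|,|P|\le e^{Cr^2}$ and $|F-P|\le e^{-N}$ on $D_{3Mr}$. Suppose one of the two functions vanishes at $z_0\in D_{2Mr}$, while the other, call it $f$, has no zero in $B(z_0,1)$. Then $Cr^2-\log|f|$ is nonnegative and harmonic in that disc, and is at least $N$ at $z_0$. By Harnack's inequality it is at least $N/3$ on $B(z_0,1/2)$. Hence $|F|\le e^{-N/4}$ on $B(z_0,1/2)$. This disc contains one of the discs $B(y,1/4)$, a contradiction. ∎

## 4. Gaussian zeros: the upper bound

For $w\ge0$ define
$$I_U(w)=\int_U\big(|\nabla w|^2+4w\big),\qquad I=I_{\mathbb R^2}.$$

### 4.1 A probability estimate

Let $\mathbf z$ be the zeros of $P$, let $\mu=\mu_{\mathbf z}$, and put
$$w(z)=\log\|q\|+\tfrac12(|z|^2+1)-U^\mu(z).$$
Cauchy–Schwarz gives $|q(\zeta)|\le\|q\|e^{|\zeta|^2/2}$. Averaging the logarithm of this over the unit circle about $z$ shows that $w\ge0$. Also $\Delta w=2-2\pi\mu$.

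On $D$ we have $w=w_\mu+\log\|q\|-c_N+\frac12$. Combining this with (5)–(8),
$$\log\mathfrak p(\mathbf z)\le-\mathcal E(\mu)-2\int w\,d\sigma-2\log\|q\|+O(N\log N)\le-\frac{I_D(w)}{2\pi}-2\log\|q\|+O(N\log N).$$
Jensen's formula on the unit circle gives $\|q\|\ge\prod_j\max(1,|z_j|)$. So the integral of $\|q\|^{-2}$ over $\{\max_j|z_j|\le e^{2r^5}\}$ is at most $(Cr^5)^N$. Consequently, for every $y>0$,
$$\mathbb P\big(\mathcal G_r\cap\{I_D(w)\ge yr^4\}\big)\le\exp\Big(-\frac{y}{2\pi}r^4+o(r^4)\Big).\tag{9}$$

### 4.2 The deterministic inequality

**Proposition 10.** Let $L_n\to\infty$, let $0\le w_n\in H^1(D_{L_n})$, and let $0\le\psi_n\in H_0^1(\Lambda_M)$. Suppose that
$$\|\psi_n\|_2=1,\qquad\|\nabla\psi_n\|_2^2\le1+o(1),\qquad\int\nabla w_n\cdot\nabla\psi_n=-2\int\psi_n .$$
Then $\liminf I_{D_{L_n}}(w_n)\ge4\pi j_1^2$.

If $I_{D_{L_n}}(w_n)\to4\pi j_1^2$, then $w_n\to0$ in $L^2_{\rm loc}$, and a subsequence of $\psi_n$ converges in $L^2$ to a translate of $\Phi$.

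*Proof.* Put $s^2=8\pi j_1^2$. For $v\ge0$, the arithmetic–geometric mean inequality and (2) give
$$I(v)=\|\nabla v\|_2^2+2\|v\|_1+2\|v\|_1\ge3\big(\pi j_1^2\|v\|_2^4\big)^{1/3}=12\pi j_1^2\Big(\frac{\|v\|_2^2}{s^2}\Big)^{2/3}.\tag{10}$$

Write $I_n=I_{D_{L_n}}$. We may assume that $I_n(w_n)$ is bounded. Set $v_n=w_n+s\psi_n$. The terms of $I_n(v_n)$ that are linear in $s$ are $2s\int\nabla w_n\cdot\nabla\psi_n+4s\int\psi_n$, and they cancel. Thus
$$I_n(v_n)=I_n(w_n)+s^2\|\nabla\psi_n\|_2^2.\tag{11}$$

On a unit square $\mathsf S$, Poincaré's inequality gives $\int_{\mathsf S}v_n^2\le C\int_{\mathsf S}|\nabla v_n|^2+(\int_{\mathsf S}v_n)^2$. Summing over squares shows that $\|v_n\|_{L^2(D_{L_n/2})}$ is bounded.

Take cutoffs $0\le\chi_n\le1$ that equal $1$ on $D_{L_n/4}$, are supported in $D_{L_n/2}$, and satisfy $|\nabla\chi_n|\le C/L_n$. Then $I(\chi_nv_n)\le I_n(v_n)+o(1)$. Since $w_n$ and $\psi_n$ are nonnegative, $\|\chi_nv_n\|_2^2\ge s^2+\|\chi_nw_n\|_2^2$. Now (10) and (11) give
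$$I_n(w_n)+8\pi j_1^2+o(1)\ge12\pi j_1^2\big(1+s^{-2}\|\chi_nw_n\|_2^2\big)^{2/3}.$$
This proves the inequality. In the limiting case it also proves that $w_n\to0$ in $L^2_{\rm loc}$.

In that case, pass to a subsequence with $\psi_n\to\psi$ in $L^2$, using Rellich's theorem. Then $v_n\to s\psi$ in $L^2_{\rm loc}$, so $I(s\psi)\le12\pi j_1^2$ by lower semicontinuity. Hence both steps of (10) are equalities for $s\psi$. Equality in (2) makes $\psi$ a normalized translate of a dilate of $\Phi$. Equality of the three summands gives $\|\nabla\psi\|_2^2=\frac12$, which fixes the dilation. ∎

### 4.3 Proof of (U)

On $A_r(M)\cap\mathcal G_r$, take $\psi$ from Lemma 8. By Lemma 9(i), its essential support is at distance at least $1$ from the circles that carry $\mu$. So $\Delta w=2$ near that support, and $\int\nabla w\cdot\nabla\psi=-2\int\psi$.

Along any sequence of such configurations with $r\to\infty$, the rescaled functions
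$$\tilde w(x)=r^{-2}w(rx),\qquad\tilde\psi(x)=r\psi(rx)/\|\psi\|_2$$
satisfy the hypotheses of Proposition 10, with $L=\sqrt N/r\to\infty$. Moreover $I_D(w)=r^4I_{D_L}(\tilde w)$. Therefore $I_D(w)\ge(4\pi j_1^2-o(1))r^4$ uniformly on $A_r(M)\cap\mathcal G_r$.

Now (9) and Lemma 9 give (U) with $\mathcal R(r)=2j_1^2r^4$. ∎

## 5. Gaussian zeros: the lower bound

### 5.1 The cost of a prescribed density

**Proposition 11.** Let $0\le w\in C_c^1(\mathbb R^2)$, and suppose that $\mu_0=(2-\Delta w)/2\pi$ is a bounded nonnegative function. Let $\Omega$ be bounded, with $\mu_0=0$ on a neighbourhood of $\overline\Omega$. Then
$$\mathbb P(V=0\text{ on }r\Omega)\ge\exp\Big(-\frac{I(w)}{2\pi}r^4-o(r^4)\Big).$$

*Proof.* For large $r$, the density $\mu(z)=\mu_0(z/r)\mathbf 1_D(z)$ has mass $N$, and $w_\mu=r^2w(\cdot/r)\ge0$. By (6),
$$\Sigma(\mu)=\Sigma(\sigma)-r^4I(w)/2\pi .$$

Let $\mathbf E$ denote expectation when $z_1,\dots,z_N$ are independent with density $\mu/N$. This density is at most $1$. By Jensen's inequality,
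$$\mathbb P(\text{all zeros of $P$ lie in }\{\mu>0\})\ge\mathbf E\,\mathfrak p\ge\exp(\mathbf E\log\mathfrak p).$$
We have $\mathbf E\log\mathcal V=(1-1/N)\Sigma(\mu)=\Sigma(\mu)+O(N\log N)$. It remains to bound $\mathbf E\log\|q\|$ from above.

Put $X(z)=\sum_j\log^+|z-z_j|\ge\log|q(z)|$. Since $\mu$ is bounded and $w_\mu\ge0$,
$$\mathbf EX(z)\le U^\mu(z)+C\le\tfrac12|z|^2+c_N+C.$$
Let $Y=\sup_{|z|\le N}|X(z)-\mathbf EX(z)|$. On this disc the summands of $X$ lie in $[0,\log2N]$, and $X$ is $N$-Lipschitz. Hoeffding's inequality on a $1/N$-net, which has $O(N^4)$ points, gives $\mathbf EY\le C\sqrt N\log^2N$.

For $|z|>N$ we have $|q(z)|\le(2|z|)^N$, so this region contributes at most $1$ to $\|q\|^2$. Hence $\|q\|^2\le N^2e^{2(c_N+Y+C)}+1$, and
$$\mathbf E\log\|q\|\le c_N+C\sqrt N\log^2N.$$

By (5) and (8),
$$\mathbf E\log\mathfrak p\ge-r^4I(w)/2\pi-O(N^{3/2}\log^2N).$$
On the event just estimated, the zeros of $P$ stay at distance at least a constant times $r$ from $r\Omega$. Lemma 9 transfers this to $F$, and its exceptional probability is negligible. ∎

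### 5.2 Sweeping the zeros into clusters

We want to move all the zeros in a region into small discs while keeping $w\ge0$. The next lemma provides the building block.

**Lemma 12.** There are compactly supported functions $\omega,\Gamma\ge0$ on $\mathbb R^2$, with $\omega$ smooth, such that
$$\sum_{k\in\mathbb Z^2}\omega(\cdot-k)=1,\qquad\Delta\Gamma=2\pi(\omega-\delta_0).$$

*Proof.* Take a radial $0\le\eta\in C_c^\infty$ with $\int\eta=1$ and $\eta(0)>0$. Put $\eta_L=L^{-2}\eta(\cdot/L)$. The function
$$\Gamma_0(z)=U^{\eta_L}(z)-\log|z|=\int\log^+\frac{|\zeta|}{|z|}\,\eta_L(\zeta)\,d\zeta$$
is nonnegative and compactly supported. For large $L$ we have $\Gamma_0\ge1$ and $\eta_L\ge\frac12\eta(0)L^{-2}$ on $\Lambda_1$.

By Poisson summation, $\sum_k\eta_L(\cdot-k)=1+\Delta\varphi$, where $\varphi$ is smooth and periodic with $\|\varphi\|_{C^2}=O(L^{-3})$. Fix $\vartheta\in C_c^\infty(\Lambda_1)$ whose integer translates sum to $1$. Then
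$$\omega=\eta_L-\Delta(\vartheta\varphi),\qquad\Gamma=\Gamma_0-2\pi\vartheta\varphi$$
have the required properties for large $L$. ∎

Let $\nu_\rho$ be the uniform probability density on $D_\rho$, and put $\Gamma_\rho=\Gamma+\log|z|-U^{\nu_\rho}$. The function $\Gamma+\log|z|$ is smooth. Hence:

* $\Gamma_\rho\in C_c^1$ and $\Delta\Gamma_\rho=2\pi(\omega-\nu_\rho)$;
* $\Gamma_\rho=\Gamma$ outside $D_\rho$;
* $\Gamma_\rho=\log(1/\rho)+O(1)$ inside $D_\rho$.

In particular, $\Gamma_\rho\ge0$ for small $\rho$.

**Proof of (L).** Fix $M>j_1$. Take $\phi$ and $v$ from Lemma 6(b) with $d=\theta=2$, so that $\int_{\Lambda_M}v^{-1}<\pi j_1^2+\varepsilon$. For small $h>0$ and $x\in h\mathbb Z^2\cap\Lambda_M$, set
$$\rho_x=h^2\exp\Big(-\frac{2\pi}{h^2v(x)}\Big),\qquad w(z)=\frac{h^2}\pi\sum_x\Gamma_{\rho_x/h}\Big(\frac{z-x}h\Big)\ge0 .$$
Then
$$\mu_0=\frac{2-\Delta w}{2\pi}=\frac1\pi\Big(1-\sum_x\omega\Big(\frac{\cdot-x}h\Big)\Big)+\frac{h^2}\pi\sum_x\nu_{\rho_x}(\cdot-x).$$
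This function is bounded and nonnegative. For small $h$, its first term vanishes near $\operatorname{supp}\phi$.

We estimate $I(w)$ as $h\to0$. First, $\int w=O(h^2)$. The summands of $w$ have bounded overlap, so on $B(x,\rho_x)$,
$$w=\frac{h^2}{\pi}\Big(\log\frac h{\rho_x}+O(1)\Big)=\frac2{v(x)}+o(1).$$
Since $w$ and $\omega$ are nonnegative,
$$\int|\nabla w|^2=-\int w\Delta w\le2h^2\sum_x\int w\,\nu_{\rho_x}(\cdot-x)=4\int_{\Lambda_M}v^{-1}+o(1).$$
Thus $I(w)/2\pi\le2j_1^2+\varepsilon$ for small $h$.

Let $f_x$ equal $1$ on $B(x,2\rho_x)$, vanish outside $B(x,2h^2)$, and be harmonic in between. Its Dirichlet integral is exactly $h^2v(x)$. Lemma 7 applies to $f=\sum_xf_x$. So $\Omega=\{\phi\ne0,\ f<1\}$ has $\lambda(\Omega)<1$ for small $h$.

Fix such an $h$. The density $\mu_0$ vanishes near $\overline\Omega$. Proposition 11 and stationarity now give (L), with $\Omega_r=r\Omega$ and $\mathcal R(r)=2j_1^2r^4$. This completes the proof of Theorem 1. ∎

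### 5.3 Proof of Theorem 2

We proved (L) for every fixed $M>j_1$. Hence $\log\mathbb P(A_r(M))\sim-2j_1^2r^4$.

We claim that there is $\eta>0$ with the following property for large $r$: every configuration in $A_r(M)\cap\mathcal G_r$ that violates conclusion 1 or 2 has $I_D(w)\ge(4\pi j_1^2+\eta)r^4$.

If not, some sequence of violating configurations with $r\to\infty$ falls in the limiting case of Proposition 10. Along a subsequence, $\tilde\psi$ tends to a translate of $\Phi$. By Lemma 8 so does $r\phi(r\,\cdot)$, which rules out a violation of conclusion 1.

If conclusion 2 fails, then Lemma 9(i) gives $\Delta\tilde w=2$ on a disc of radius $\delta/2$ centred in $\Lambda_M$. Testing against a bump function in that disc contradicts $\tilde w\to0$ in $L^2_{\rm loc}$. This proves the claim.

The theorem now follows from (9) and Lemma 9. ∎

## 6. The Ginibre ensemble

For (L), take $\Omega_r=D_{j_0r}$. By the hole asymptotics quoted in §1.2, the disc of radius $j_0r+R_0$ is empty with probability $\exp\{-(\frac14j_0^4+o(1))r^4\}$.

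For (U), work on $A_r(M)$ and take $\psi$ from Lemma 8. Consider the unit lattice squares on which $\psi$ is not a.e. zero, and let $\Omega$ be the open $\frac1{10}$-neighbourhood of their union. Then $\lambda(\Omega)\le(1+o(1))r^{-2}$, and the closed $1$-neighbourhood $\Omega^+$ contains no point of $Z$. There are only $e^{O(r^2)}$ possible sets $\Omega$. So it suffices to bound $\mathbb P(Z\cap\Omega^+=\emptyset)$ for each of them.

This probability is the Fredholm determinant $\det(1-\mathsf K)$ on $L^2(\Omega^+)$, where $\mathsf K$ is the Ginibre kernel. The kernel of the $N$-point Ginibre ensemble is a subprojection of $\mathsf K$. By the min–max principle, the probability can only increase when we pass to that ensemble.

The $N$-point density is $\pi^{-N}\Pi_N^{-1}\mathcal V(\mathbf z)e^{-\sum|z_j|^2}$. By (5), (7) and the second form of (6), it is at most
$$\exp\Big(-\mathcal E(\mu_{\mathbf z})-2\int\Theta\,d\mu_{\mathbf z}+O(N\log N)\Big).$$
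The integral of $\exp(-2\int\Theta\,d\mu_{\mathbf z})$ over $\mathbb C^N$ is at most $(CN)^N$.

If no $z_j$ lies in $\Omega^+$, then $\Delta w_{\mu_{\mathbf z}}=2$ in $\Omega$. Testing against the torsion function $\tau$ of $\Omega$ gives
$$2T(\Omega)=-\int\nabla w_{\mu_{\mathbf z}}\cdot\nabla\tau\le\|\nabla w_{\mu_{\mathbf z}}\|_2\,T(\Omega)^{1/2}.$$
By (3),
$$\mathcal E(\mu_{\mathbf z})\ge\frac2\pi T(\Omega)\ge\frac{j_0^4}{4\lambda(\Omega)^2}\ge\Big(\frac{j_0^4}4-o(1)\Big)r^4 .$$
This proves (U), and hence Theorem 3. ∎

## 7. Perturbed lattices

Put $h=\ell/r$. Then $h^d=r^{2-d}$ for $d\ge3$, and $h^2=1/\log r$ for $d=2$. The length $\ell$ is the spacing between clusters of traps, and $h$ is that spacing after rescaling by $r$.

### 7.1 The energy of one cluster

**Lemma 13.** Let $m_R=1$ if $d\ge3$, and $m_R=1/\log R$ if $d=2$. Write $B_R=B(0,R)$. As $n,R\to\infty$, uniformly in $f\in H^1(B_R)$,
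$$\int_{B_R}\big(|\nabla f|^2+2nWf^2\big)\ge(\kappa-o(1))\,\frac{m_R}{|B_R|}\int_{B_R}f^2 .$$

*Proof.* We may assume that $f\ge0$, that $f^2$ has mean $1$, and that the left side, call it $\mathfrak e$, is at most $\kappa m_R$. By Poincaré's inequality, the mean $\bar f$ satisfies $1-\bar f^2\le CR^{2-d}\mathfrak e\to0$.

*Case $d\ge3$.* The scale-invariant Sobolev–Poincaré inequality bounds $f-\bar f$ in $L^{2d/(d-2)}(B_R)$. Along any sequence with $n,R\to\infty$, a subsequence converges to some $f_\infty$, weakly in $H^1_{\rm loc}$ and almost everywhere. The limit satisfies $1-f_\infty\in L^{2d/(d-2)}(\mathbb R^d)$.

By Fatou's lemma, $\int Wf_\infty^2=0$, so $1-f_\infty=1$ a.e. on $K$. Since $K$ is Lipschitz, $1-f_\infty$ is a limit, in Dirichlet norm, of test functions equal to $1$ near $K$. Hence $\liminf\mathfrak e\ge\int|\nabla f_\infty|^2\ge\kappa$.

*Case $d=2$.* Let $\hat f(s)$ be the mean of $f$ on the circle of radius $s$. The scale-invariant trace and Poincaré inequalities give $\hat f(R)=\bar f+O(\sqrt{\mathfrak e})\to1$.

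On $B_{R_0}$, the form $\int(|\nabla f|^2+\min(W,1)f^2)$ is equivalent to the squared $H^1$ norm. So $\hat f(R_0)=O(\sqrt{\mathfrak e})\to0$. Finally, Cauchy–Schwarz in the radial variable gives
$$\mathfrak e\ge\frac{2\pi(\hat f(R)-\hat f(R_0))^2}{\log(R/R_0)}.\qquad∎$$

### 7.2 Proof of (U)

We prove the following deterministic statement. Uniformly on $A_r(M)$,
$$\sum_{k\in\mathbb Z^d\cap\Lambda_{Mr}}|\xi_k|^\theta\ge(a-o(1))\,r^d\ell^\theta.\tag{12}$$
It implies (U) by the exponential Chebyshev inequality, because $\mathbb E\,e^{(1-\varepsilon)|\xi_0|^\theta}<\infty$ and the sum has only $O(r^d)$ terms.

Take any sequence of configurations in $A_r(M)$, with $r\to\infty$, along which the sum divided by $r^d\ell^\theta$ has a finite limit $a'$. We must show that $a'\ge a$.

Rescale space by $1/r$. There are normalized $\phi_r\in H_0^1(\Lambda_M)$ with
$$\int\big(|\nabla\phi_r|^2+2r^2V(rx)\phi_r^2\big)\le1.\tag{13}$$
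Pass to a subsequence with $\phi_r\to\phi$ weakly in $H^1$ and strongly in $L^2$. Put $A=\|\nabla\phi\|_2^2\le1$. Fix a large $T$ and a small $\delta$. Below, $o_\delta(1)$ tends to $0$ as $\delta\to0$, with $T$ and $\phi$ fixed.

**Step 1: selecting clusters.** Let $n=\lceil\log r\rceil$. Cover $\Lambda_{M+1}$ by a grid of cubes of side $\delta h$. Call a cube *heavy* if it contains at least $n$ points of $Z/r$. The other cubes contain at most $Cn(\delta h)^{-d}=o(r^d)$ points in total.

Let $X$ be a maximal $\sqrt\delta\,h$-separated set of centres of heavy cubes. For each $x\in X$, choose points $z_{x,1},\dots,z_{x,n}$ of $Z/r$ in its cube. The balls $O_x=B(x,(1+\sqrt d)\delta h)$ are disjoint, and their union $O$ has volume at most $C\delta^{d/2}$. Define
$$\rho_r=\sum_{x\in X}\frac{h^d}n\sum_{i=1}^n\frac{\mathbf 1_{B(z_{x,i},\delta h)}}{|B(0,\delta h)|}\le C\delta^{-d}.$$
Along a further subsequence, $\rho_r$ converges weak-$*$ in $L^\infty$ to some $\rho$. The measures $h^d\sum_{x\in X}\delta_x$ then converge weakly to $\rho\,dx$.

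**Step 2: the energy carried by the clusters.** Write $W_i(y)=W(r(y-z_{x,i}))$. The part of (13) over $O_x$ is at least
$$\frac1n\sum_{i=1}^n\int_{B(z_{x,i},\delta h)}\big(|\nabla\phi_r|^2+2nr^2W_i\phi_r^2\big).$$
Apply Lemma 13 with $R=\delta\ell$, and note that $r^{2-d}m_R\sim h^d$. It follows that the part of (13) over $O$ is at least $(\kappa-o(1))\int\rho_r\phi_r^2$. This tends to $\kappa\int\rho\phi^2$.

Outside $O$, use $|\nabla\phi_r|^2\ge2\nabla\phi_r\cdot\nabla\phi-|\nabla\phi|^2$. This gives
$$\int_{O^c}|\nabla\phi_r|^2\ge A-o(1)-2\|\nabla\phi\|_{L^2(O)}.$$
Since $|O|\le C\delta^{d/2}$, we conclude that
$$\kappa\int\rho\phi^2\le1-A+o_\delta(1).\tag{14}$$

**Step 3: the cost of reaching the clusters.** Put $X'=X\cup Th\mathbb Z^d$ and $s_r(y)=\operatorname{dist}(y,X')/h\le\sqrt d\,T$. We claim that all but $o(r^d)$ sites $k\in\Lambda_{Mr}$ satisfy
$$|\xi_k|/\ell\ge s_r(k/r)-2\sqrt\delta .$$
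This is clear if $|\xi_k|\ge\sqrt d\,T\ell$. Otherwise $(k+\xi_k)/r\in\Lambda_{M+1}$. Apart from $o(r^d)$ exceptions, this point lies in a heavy cube, and hence within $2\sqrt\delta\,h$ of $X$. This proves the claim.

The function $s_r$ is bounded, and it varies by at most $\sqrt d/\ell$ on a cube of side $1/r$. Hence
$$a'\ge\liminf\int_{\Lambda_M}s_r^\theta-o_\delta(1).$$

Put $\rho'=\rho+T^{-d}$, and let $\mathsf S\subset\Lambda_M$ be a fixed cube. Only points of $X'$ within $O(h)$ of $\mathsf S$ affect $s_r$ on $\mathsf S$. Their number is $h^{-d}(\int_{\mathsf S}\rho'+o(1))$. By the definition of $Q$ and scaling,
$$\liminf\int_{\mathsf S}s_r^\theta\ge Q\,|\mathsf S|\Big(\frac1{|\mathsf S|}\int_{\mathsf S}\rho'\Big)^{-\beta}.$$
Sum over a dyadic partition of $\Lambda_M$, and then refine the partition. Lebesgue differentiation and Fatou's lemma give
$$a'\ge Q\int_{\Lambda_M}(\rho')^{-\beta}-o_\delta(1).$$

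**Step 4: conclusion.** By Lemma 6(a) and (14),
$$a'\ge Q\Big(\int|\phi|^p\Big)^{1+\beta}\Big(\frac{1-A+o_\delta(1)}\kappa+T^{-d}\Big)^{-\beta}-o_\delta(1).$$
Let $\delta\to0$, and then $T\to\infty$. Since $a'$ is finite, we must have $A<1$. Lemma 6(a) then gives $a'\ge Q\kappa^\beta\mathcal C=a$. This proves (12). ∎

### 7.3 Proof of (L)

Take $M$, $\phi$ and $v$ as in Lemma 6(b). The inequalities (4) are strict, so we may replace $v$ by a positive function that is constant on each cube $\mathsf S$ of a partition of $\Lambda_M$. Call its value there $v_{\mathsf S}$.

**Placing the clusters.** Choose a finite $Y\subset(0,1)^d$ that attains $Q$ to within $\varepsilon$. Divide each $\mathsf S$ into $n_{\mathsf S}^d$ congruent cubes, where
$$n_{\mathsf S}=\Big\lfloor\Big(\frac{v_{\mathsf S}|\mathsf S|}{\kappa\,h^d\,\#Y}\Big)^{1/d}\Big\rfloor,$$
and put a scaled copy of $Y$ in each. The points of the resulting set $X$ are separated by at least a constant times $h$. Moreover,
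$$h^d\sum_{x\in X}\delta_x\to\frac v\kappa\mathbf 1_{\Lambda_M}dx,\qquad\limsup\int_{\Lambda_M}\Big(\frac{\operatorname{dist}(\cdot,X)}h\Big)^\theta\le(Q+\varepsilon)\kappa^\beta(\mathcal C+\varepsilon).\tag{15}$$

**The domain.** We define cutoffs $f_x$ and a number $\eta>0$.

* If $d\ge3$, choose a compactly supported Lipschitz $0\le f_0\le1$ that equals $1$ on $K+B(0,\eta)$ and has $\kappa'=\int|\nabla f_0|^2$ close to $\kappa$. Put $f_x=f_0(r(\cdot-x))$. Its Dirichlet integral is $\kappa'h^d$.
* If $d=2$, put $\eta=1$ and $\kappa'=\kappa$. Let $f_x$ equal $1$ on $B(x,(R_0+1)/r)$, vanish outside $B(x,h^2)$, and be harmonic in between. Its Dirichlet integral is $(2\pi+o(1))h^2$.

In both cases the supports are disjoint for large $r$. The sum $f=\sum_xf_x$ tends to $0$ in $L^2$, and $|\nabla f|^2dx\to(\kappa'/\kappa)v\mathbf 1_{\Lambda_M}dx$. If $\kappa'$ is close enough to $\kappa$, Lemma 7 shows that
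$$\Omega_r=r\{\phi\ne0,\ f<1\}$$
has $\lambda(\Omega_r)\le r^{-2}$ for large $r$.

**The probability.** Fix $y\in\mathbb R^d$. We have $V=0$ on $y+\Omega_r$ if the following two independent events occur.

1. For each site $k\in y+\Lambda_{Mr}$, the point $k+\xi_k$ is within $\eta$ of a point of $y+rX$ nearest to $k$.
2. For each other site, $|\xi_k|<\operatorname{dist}(k,y+r\operatorname{supp}\phi)-R_0$.

The distances in the second event are at least a constant times $r$. By a union bound, its probability tends to $1$.

In the first event, site $k$ contributes a factor of at least $c_\eta\exp\{-(\operatorname{dist}(k,y+rX)+\eta)^\theta\}$, with $c_\eta>0$. Compare the sum of the exponents with an integral as in Step 3, and use (15). The probability of the first event is then at least
$$\exp\big\{-\big((Q+\varepsilon)\kappa^\beta(\mathcal C+\varepsilon)+o(1)\big)r^d\ell^\theta\big\},$$
uniformly in $y$. Since $\varepsilon$ is arbitrary, (L) holds with $\mathcal R(r)=a\,r^d\ell^\theta$. This completes the proof of Theorem 4. ∎
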